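\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LT}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\cut}[1]{\|#1\|_\square}
\DeclareMathOperator*{\avg}{avg}

\title{Subgraph counts in lower tails of sparse random graphs}
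\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of copies of a graph $F$ in a sparse Erd\H{o}s--R\'enyi graph conditioned to contain at most $\eta$ times the expected number of copies of a graph $H$. For $p\gg n^{-1/m_2(H)}$ and every $\eta\in[0,1)$, we show that a minimizer of the mean field variational problem predicts this number as soon as $p$ exceeds the threshold for the appearance of $F$. The exponent in our bound for lower deviations has the optimal order. Chin had proved such a statement for large $\eta$ and $p\gg n^{-1/m_2(F)}$, with a constant error probability. For $\eta>0$ we also determine the counts at smaller $p$: for every $H$ outside finitely many windows of densities, and inside these windows if $H$ is strictly 2-balanced or $\eta$ is close to $1$.

The main ingredient is an equivalence of ensembles for the lower tail measure, which holds at all of these densities.
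\end{abstract}

\maketitle

\section{Introduction}
Let $N_H(G)$ be the number of copies of a fixed graph $H$ in $G$, and let $\mu_H$ be its expectation for $G\sim G(n,p)$. For $\eta\in[0,1)$, let $G_\LT$ be $G(n,p)$ conditioned on the lower tail event $\LT=\{N_H\le\eta\mu_H\}$. We ask how many copies of a second fixed graph $F$ are typically found in $G_\LT$.

For constant $p$ this was answered by Chatterjee and Varadhan \cite{CV}. They expressed $\log\PP(\LT)$ through a variational problem over graphons, and showed that $G_\LT$ is close to a minimizer in the cut distance $\delta_\square$, except with probability $e^{-cn^2}$. All subgraph counts then follow from the counting lemma. As $p\to0$, the variational problem becomes
\begin{equation}\label{eq:var}
\Phi(H,\eta)=\min\{\cI(W):t(H,W)\le\eta\},\qquad \cI(W)=\int_{[0,1]^2}h(W),\qquad h(x)=x\log x-x+1.
\end{equation}
Here $W$ ranges over $[0,1]$-valued graphons and $t(H,W)$ is the homomorphism density. We write $\cM(H,\eta)$ for the set of minimizers.

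Much is known about the probability of $\LT$ for sparse graphs. Let $m_2(H)$ be the maximum of $(e(J)-1)/(v(J)-2)$ over $J\subset H$ with $e(J)\ge2$. After a line of work begun by Chatterjee and Dembo \cite{CD}, Kozma and Samotij \cite{KS} proved that \eqref{eq:var} gives the exponential rate whenever $p\gg n^{-1/m_2(H)}$. Janson and Warnke \cite{JW} treated the Poisson regime. For strictly 2-balanced $H$, the window $p=\Theta(n^{-1/m_2(H)})$ was studied by Jenssen, Perkins, Potukuchi and Simkin \cite{JPPS1,JPPS2,JPPS3}, and Kwan and Pham \cite{KP} found the rate throughout it.

Subgraph counts in $G_\LT$ were studied by Chin \cite{Chin}. Zhao \cite{Zhao} had shown that the constant $\eta^{1/e(H)}$ is the only minimizer when $\eta$ exceeds a certain $\eta_H<1$. The main theorem of \cite{Chin} states that if
\begin{equation}\label{eq:old}
\eta>\eta_H,\qquad p\ge Ln^{-1/m_2(H)},\qquad p\ge Ln^{-1/m_2(F)}
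\end{equation}
with $L$ large, then $N_F(G_\LT)=(1\pm\epsilon)\eta^{e(F)/e(H)}\mu_F$ with probability at least $1-\epsilon$. Chin \cite{Chin2} later proved that $\delta_\square(G_\LT/p,\cM(H,\eta))\to0$ in probability for nonbipartite $H$, all $\eta\in(0,1)$ and $p\gg n^{-1/m_2(H)}$. Huang and Li \cite{HL} obtained this independently for triangles, and determined $\cM(K_3,\eta)$. The structure of $G_\LT$ in the critical window is considered in \cite{JPPS1,KP}, and for triangles with $p\ll n^{-2/3}$ in \cite{LPY}.

Results in cut distance do not remove the last condition in \eqref{eq:old}. If $p\ll n^{-1/m_2(F)}$, one can destroy all copies of $F$ by deleting $o(n^2p)$ edges, which the cut distance does not detect. For the same reason, counting lemmas for subgraphs of $G(n,p)$, such as that of \cite{CGSS}, do not extend to this range.

\subsection{Main Results}
Put
\[
X_F(G)=\frac{N_F(G)}{\mu_F},\qquad \Psi_F=\min\{\mu_J:J\subset F,\ e(J)\ge1\}.
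\]
Recall that $G(n,p)$ contains $F$ with high probability if and only if $\Psi_F\to\infty$ \cite{JLR}. Our main theorem removes the first condition in \eqref{eq:old}, replaces the third by this necessary one, and gives a quantitative error bound.

\begin{theorem}\label{thm:main}
Fix graphs $H$ and $F$, where $H$ is not a matching, and fix $\eta\in[0,1)$. For any $\epsilon>0$ there are $c,L>0$ such that the following holds if $Ln^{-1/m_2(H)}\le p\le1/L$ and $\Psi_F\ge L$. Outside an event of probability at most
\begin{equation}\label{eq:err}
e^{-c\Psi_F}+2\,\PP\big(X_F(G(n,p))\ge1+\epsilon/8\big),
\end{equation}
there is a $W\in\cM(H,\eta)$ with
\[
\delta_\square(G_\LT/p,W)\le\epsilon\qquad\text{and}\qquad|X_F(G_\LT)-t(F,W)|\le\epsilon.
\]
If we only ask for $X_F(G_\LT)\ge t(F,W)-\epsilon$ in the last inequality, the second term of \eqref{eq:err} can be omitted.
\end{theorem}

\begin{remark}
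Harris' inequality gives $\PP(N_F(G_\LT)=0)\ge\PP(N_F(G(n,p))=0)\ge e^{-2\Psi_F}$. So the condition $\Psi_F\ge L$ and the order of the exponent are both optimal. The second term of \eqref{eq:err} is an upper tail probability for the unconditioned graph, and is $O(1/\Psi_F)$ by Chebyshev's inequality.
\end{remark}

For example, take $H=K_3$ and $F=K_5$. Then \eqref{eq:old} requires $\eta>0.1012\ldots$ and $p\ge Ln^{-1/3}$, while Theorem \ref{thm:main} covers all $\eta$ and $p\ge Ln^{-1/2}$. The case $F=K_2$ gives the exponential estimate of Chatterjee and Varadhan for sparse graphs.

\begin{corollary}\label{cor:cut}
Let $H$ and $\eta$ be as above. For any $\epsilon>0$ there are $c,L>0$ such that for $Ln^{-1/m_2(H)}\le p\le1/L$,
\[
\PP\big(\delta_\square(G_\LT/p,\cM(H,\eta))>\epsilon\big)\le e^{-cn^2p}.
\]
\end{corollary}

We next go below the second condition in \eqref{eq:old}, where the answer changes. In the next three theorems $H$, $F$ and $\eta$ are fixed, $p=p(n)\to0$, and $\Psi_H,\Psi_F\to\infty$. (If $\Psi_H$ is bounded, then $\PP(\LT)$ is bounded below, and so $X_F(G_\LT)\to1$ in probability.) A statement holds \emph{with error \eqref{eq:err}} if for every $\epsilon>0$ there is a $c>0$ such that it fails with probability at most \eqref{eq:err} for all large $n$.

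Call $p$ \emph{non-critical} if there is a pair $(v,\ell)$ such that $\mu_J\gg\Psi_H$ for all $J\subset H$ except those with $v$ vertices and $\ell$ edges. We call these exceptional subgraphs \emph{leading}. If $p\gg n^{-1/m_2(H)}$, the leading subgraphs are the edges. In general $p$ is non-critical whenever $n^ip^j$ tends to $0$ or $\infty$ for all $1\le i\le v(H)$ and $1\le j\le e(H)$, so only finitely many windows are excluded. Let $\cK$ be the set of copies of leading subgraphs in $K_n$. For $z\in[0,1]^\cK$ define
\[
t(F,z)=\avg_{A\cong F}\ \prod_{K\in\cK,\,K\subset A}z_K,\qquad\cI(z)=\avg_{K\in\cK}h(z_K),\qquad\Phi_n=\min\{\cI(z):t(H,z)\le\eta\},
\]
where $\avg$ is the uniform average and $A$ runs over the copies of $F$ in $K_n$.

\begin{theorem}\label{thm:noncrit}
Let $H$ be any graph, let $\eta\in(0,1)$, and let $p$ be non-critical. With error \eqref{eq:err}, there is a $z\in[0,1]^\cK$ such that $t(H,z)\le\eta$, $\cI(z)\le\Phi_n+\epsilon$ and $|X_F(G_\LT)-t(F,z)|\le\epsilon$.
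\end{theorem}

A graph $H$ is \emph{strictly 2-balanced} if $e(H)\ge3$ and only $J=H$ attains $m_2(H)$. Cliques and cycles are examples. For these graphs the next theorem covers all densities below those of Theorem \ref{thm:main}. Put $\zeta_W=\min\{1,\eta/t(H,W)\}$, with $\zeta_W=0$ if $\eta=0$. We use the convention $0^0=1$.

\begin{theorem}\label{thm:balanced}
Let $H$ be strictly 2-balanced, let $\eta\in[0,1)$, and suppose that $\mu_H/(\binom n2p)\to\lambda\in[0,\infty)$. With error \eqref{eq:err}, there is a graphon $W$ minimizing $\cI(W)+\lambda\,t(H,W)h(\zeta_W)$ such that
\[
\delta_\square(G_\LT/p,W)\le\epsilon\qquad\text{and}\qquad\big|X_F(G_\LT)-\zeta_W^{N_H(F)}t(F,W)\big|\le\epsilon.
\]
\end{theorem}

\begin{remark}
Suppose that \eqref{eq:var} has only the constant minimizer at $\eta$ and at all larger parameters. This holds for $\eta>\eta_H$, and for triangles when $\eta>0.009217\ldots$ \cite{HL}. The term $t(H,W)h(\zeta_W)$ is a convex nondecreasing function of $t(H,W)$, so the minimizer in Theorem \ref{thm:balanced} is then a unique constant $q\in(\eta^{1/e(H)},1]$. We obtain
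\[
X_F(G_\LT)\to q^{e(F)}\big(\eta/q^{e(H)}\big)^{N_H(F)},\qquad\text{where}\quad q\log(1/q)=\lambda e(H)\big(q^{e(H)}-\eta\big).
\]
Since $q\neq\eta^{1/e(H)}$, the condition $p\ge Ln^{-1/m_2(H)}$ in Theorem \ref{thm:main} cannot be relaxed.
\end{remark}

For $\eta$ close to $1$ we need no assumption on $H$ and exclude no windows. Let $\QQ_\beta$ be the law of $G(n,p)$ reweighted by $e^{-\beta N_H}$, and let $\E_\beta$ denote expectation under $\QQ_\beta$.

\begin{theorem}\label{thm:all}
Let $H$ be any graph and let $1-16^{-e(H)-1}<\eta<1$. Define $\beta=\beta(n)$ by $\E_\beta X_H=\eta$. Then $|X_F(G_\LT)-\E_\beta X_F|\le\epsilon$ with error \eqref{eq:err}. If $p$ is non-critical and all leading subgraphs are isomorphic to $J$, then $\E_\beta X_F\to\eta^{N_J(F)/N_J(H)}$.
\end{theorem}

For $J=K_2$ this limit is the value $\eta^{e(F)/e(H)}$ found in \cite{Chin}.

Finally, Chin \cite[Section 1.1]{Chin} asked whether $G_\LT$ can be sandwiched between the graphs $G(n,(1\pm\epsilon)\eta^{1/e(H)}p)$ for all $H$, all $\eta>\eta_H$ and all $p\gg n^{-1/m_2(H)}$. Theorem \ref{thm:main} confirms what such a coupling would predict for the counts of fixed graphs. The coupling itself does not always exist.

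\begin{proposition}\label{prop:sandwich}
Let $H$ be $K_4$ minus an edge and let $\eta\in(0,1)$. There is a sequence $n^{-1/2}\ll p\ll1$ such that for every fixed $c>0$ and every coupling, $\PP(G(n,cp)\subset G_\LT)\to0$.
\end{proposition}

\subsection{Proof Overview}
In place of the entropy increment used in \cite{Chin}, we study what happens when a bounded set $A$ of edges is inserted into $G_\LT$. Let $\Delta_A$ be the number of copies of $H$ that this creates. Then $\PP(A\subset G_\LT)$ is about $p^{|A|}$ times the probability that $\Delta_A$ is at most the slack $\eta\mu_H-N_H$. We show that the limiting law of the slack is memoryless under shifts by the values of $\Delta_A$. The hard constraint therefore acts like a weight $\zeta^{\Delta_A}$, with one random parameter $\zeta$ for all $A$. This step only needs that one insertion barely changes $X_F$, which is the condition $\Psi_F\to\infty$.

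At non-critical densities $\zeta^{\Delta_A}$ factors over the leading subgraphs of $A$, and the factors nearly solve the variational problem. All of this survives a reweighting of the measure by any factor that is insensitive to single edges. A deviation of probability $e^{-o(\Psi_F)}$ could be made typical by such a reweighting, and this gives the exponential bounds.

Several ideas come from earlier work. The insertion identity is a discrete form of the Georgii--Nguyen--Zessin equation \cite{NZ}. That a conditioned state is a mixture of Gibbs states with a random temperature is a classical theme \cite{AGL}. Chatterjee and Dey \cite{CDey} derived mean field equations for dense graphs from single-edge changes. The truncation in Section \ref{sec:tails} is a form of the deletion method \cite{JR}, and the swapping argument in Section \ref{sec:critical} adapts that of van den Berg \cite{vdB}.

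\subsection{Organization}
Section \ref{sec:prelim} contains notation and basic estimates. Section \ref{sec:ensembles} proves the equivalence of ensembles, and Section \ref{sec:tails} shows how to pass to the bound \eqref{eq:err}. Theorems \ref{thm:main} and \ref{thm:noncrit} are proved in Section \ref{sec:main}, and Theorems \ref{thm:balanced} and \ref{thm:all} in Section \ref{sec:critical}. Section \ref{sec:discussion} proves Proposition \ref{prop:sandwich} and lists the cases left open.

\section{Preliminaries}\label{sec:prelim}
Fixed graphs have at least one edge and no isolated vertices. We identify graphs with their edge sets, and say that two graphs \emph{meet} if they share an edge. The set of copies of $F$ in $K_n$ is $\cH(F)$. We write $Y_A=Y_A(G)=\one[A\subset G]$ and $\bar Y_A=p^{-|A|}Y_A$. The laws of $G(n,p)$ and $G_\LT$ are $\PP_p$ and $\PP_\LT$. Throughout, $p\to0$ and $\Psi_H\to\infty$, the index $n$ may run through a subsequence, and
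\[
r=e(H),\qquad m=\tbinom n2p,\qquad D=\mu_H/\Psi_H\ge1.
\]
Estimates for edge sets of bounded size are uniform over all such sets.

\begin{definition}[Insertion cost]
For edge sets $A$ and $I$, let
\[
\Delta_A(G)=\sum_{B\in\cH(H):\,B\cap A\ne\emptyset}Y_{B\setminus A},\qquad Z_I(G)=\sum_{B\in\cH(H):\,B\supset I}Y_{B\setminus I},\qquad x_A=\Delta_A/D.
\]
\end{definition}
Thus $\Delta_A$ does not depend on $G\cap A$, and
\begin{equation}\label{eq:split}
\Delta_A(G)=N_H(G\cup A)-N_H(G)=\sum_{\emptyset\ne I\subset A}Z_I(G)\qquad\text{if }G\cap A=\emptyset.
\end{equation}
Double counting gives the identity below, and summing it over $I\subset A$ gives the inequality:
\begin{equation}\label{eq:overlap}
\sum_{B\in\cH(F):\,B\supset I}p^{|B\setminus I|}=N_I(F)\frac{\mu_F}{\mu_I},\qquad\sum_{B\in\cH(F):\,B\cap A\ne\emptyset}p^{|B\setminus A|}\le2^{|A|+e(F)}\frac{\mu_F}{\Psi_F}.
\end{equation}

\begin{definition}[Spread families]
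A family $\cA=\cA_n$ of edge sets of one fixed size is \emph{$s$-spread} if for all $T$ of bounded size,
\[
\avg_{A\in\cA}\one[A\cap T\ne\emptyset]\,p^{-|A\cap T|}=O(1/s).
\]
\end{definition}
By \eqref{eq:overlap}, the family $\cH(F)$ is $\Psi_F$-spread.

\begin{definition}[Tilts]
A \emph{tilt} is a sequence of probability measures $\nu(G)\propto g(G)\PP_\LT(G)$, where $g=g_n>0$ and $\max_{G,e}|\log g(G\cup\{e\})-\log g(G)|\to0$.
\end{definition}
The measure $\PP_\LT$ is itself a tilt. Since $\LT$ is decreasing, every tilt satisfies the insertion identity
\begin{equation}\label{eq:insert}
\nu(G\cup A)=(1+o(1))\,p^{|A|}\,\nu(G)\,\one\big[\Delta_A(G)\le\eta\mu_H-N_H(G)\big]
\end{equation}
for $A$ of bounded size and $G\cap A=\emptyset$. In particular, given all other pairs, each pair is an edge with probability at most some $p'=(1+o(1))p\le2p$. So we can couple $G\sim\nu$ with $G'\sim G(n,p')$ so that $G\subset G'$. With \eqref{eq:overlap} this gives
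\begin{equation}\label{eq:dom}
\E_\nu Y_A\le(2p)^{|A|},\qquad\E_\nu Z_I=O(\mu_H/\mu_I).
\end{equation}

We view a vector indexed by the pairs in $[n]$ as a symmetric matrix $M$ with zero diagonal, and as a step function on $[0,1]^2$. Its cut norm is $\cut M=n^{-2}\max|x^\top My|$, with the maximum over $x,y\in\{0,1\}^n$. We use three standard facts about graphons; see \cite{Lov,CV}. First, the space of graphons is compact under $\delta_\square$. Second, $\int\varphi(W)$ is lower semicontinuous for every continuous convex $\varphi$. Third, if each edge of a fixed graph carries a bounded kernel, then changing one kernel by $\delta$ in cut norm changes the integral of the product by $O(\delta)$. We call the last fact the counting lemma.

\section{Equivalence of ensembles}\label{sec:ensembles}
Define $\zeta=\zeta(G)\in[0,1)$ and $b=b(G)\in(0,\infty]$ by
\[
\avg_{B\in\cH(H)}\zeta^{\Delta_B(G)}=\eta,\qquad b=-D\log\zeta.
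\]
There is exactly one solution because $\Delta_B\ge1$. Note that $\zeta^{\Delta_A}=e^{-bx_A}$, where $e^{-\infty\cdot x}$ means $\one[x=0]$. The goal of this section is the following statement.

\begin{proposition}\label{prop:ensembles}
Suppose that $\eta\in(0,1)$, or that $\eta=0$ and $D=O(1)$. Let $\nu$ be a tilt, let $\cA$ be $s$-spread with $s\to\infty$, and let $\Sigma\subset[-1,1]^\cA$ be a deterministic set with $\log|\Sigma|=o(s)$. Then
\[
\E_\nu\max_{\sigma\in\Sigma}\Big|\avg_{A\in\cA}\sigma_A\big(\bar Y_A-\zeta^{\Delta_A}\big)\Big|\to0.
\]
If $\eta>0$, then moreover $\log b$ is tight under $\nu$.
\end{proposition}

In particular $X_F-\avg_{A\in\cH(F)}\zeta^{\Delta_A}\to0$ in probability whenever $\Psi_F\to\infty$, and $X_H\to\eta$.

We start with some moment bounds. In this section expectations are under $\nu$, and averages are over $A\in\cA$. For $T$ of bounded size,
\begin{gather}
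\E(\avg\bar Y_A)^2=O(1),\qquad\E(1+\bar Y_A)x_A=O(1),\label{eq:m1}\\
\E\avg\big(\bar Y_A(G\cup T)-\bar Y_A(G)\big)=O(1/s),\label{eq:m2}\\
\E\avg\big(1+\bar Y_A(G)\big)\big(x_A(G\cup T)-x_A(G)\big)=O(1/s).\label{eq:m3}
\end{gather}
The bounds \eqref{eq:m1} and \eqref{eq:m2} follow directly from \eqref{eq:overlap}, \eqref{eq:dom} and the definition of a spread family. In \eqref{eq:m3}, only copies $B$ of $H$ that meet both $A$ and $T$ contribute. Since $|B\setminus(A\cup T)|\ge|B\setminus T|-|A\cap B|$, the left side is at most a constant times
\[
\frac1D\sum_{B\cap T\ne\emptyset}p^{|B\setminus T|}\avg\one[A\cap B\ne\emptyset]\,p^{-|A\cap B|}=O(1/s).
\]

Call a real or vector valued function $\Theta(G)$ \emph{stable} if $\E\|\Theta(G\cup T)-\Theta(G)\|_\infty\to0$, uniformly over $T$ of bounded size. The main step concerns a single stable weight.

\begin{lemma}\label{lem:weight}
In the setting of Proposition \ref{prop:ensembles}, let $w(G)\in[0,1]^\cA$ be stable. Then $\avg w_A(\bar Y_A-\zeta^{\Delta_A})\to0$ in probability. If $\eta>0$, then $\log b$ is tight.
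\end{lemma}

\begin{proof}
Define the slack $S=(\eta\mu_H-N_H)/D$ and two random measures on $[0,\infty)$,
\[
\alpha=\avg w_A\delta_{x_A},\qquad\gamma=\avg w_A\bar Y_A\delta_{x_A}.
\]
Let $\alpha_0,\gamma_0$ be the same measures for the family $\cH(H)$ and the weight $w\equiv1$. What we prove for $(\alpha,\gamma)$ also applies to $(\alpha_0,\gamma_0)$. Write $\alpha(\psi)=\int\psi\,d\alpha$. If $\psi$ is bounded and Lipschitz, then $\alpha(\psi)$ and $\gamma(\psi)$ are stable. This follows from \eqref{eq:m2} and \eqref{eq:m3}, together with \eqref{eq:m1} and Cauchy--Schwarz for the change in $w$.

Let $\Theta\in[0,1]$ be stable. Let $\phi$ and $\psi$ take values in $[0,1]$, with $\phi=0$ on $(-\infty,0)$. We claim that
\begin{equation}\label{eq:balance}
\E\big[\Theta\,\phi(S)\,\gamma(\psi)\big]=\E\Big[\Theta\int\phi(S-x)\psi(x)\,\alpha(dx)\Big]+o(1).
\end{equation}
To see this, expand the left side over $A$, and write each graph containing $A$ as $G\cup A$ with $G\cap A=\emptyset$. Then $S(G\cup A)=S(G)-x_A(G)$. If this is nonnegative, \eqref{eq:insert} replaces $p^{-|A|}\nu(G\cup A)$ by $(1+o(1))\nu(G)$. Stability lets us evaluate $\Theta$ and $w_A$ at $G$ instead of $G\cup A$. Dropping the condition $G\cap A=\emptyset$ costs $O(p)$, and \eqref{eq:balance} follows.

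Suppose first that $\eta=0$ and $D=O(1)$. On the possible values of $x_A$, the function $\one[x=0]$ agrees with a fixed Lipschitz function. Hence $\Xi=\gamma(1)-\alpha(\{0\})$ is stable. Since $S=0$, taking $\phi=\one_{[0,\infty)}$ and $\psi=1$ in \eqref{eq:balance} gives $\E[\Theta\Xi]\to0$. The choices $\Theta=\min\{1,\Xi_+\}$ and $\Theta=\min\{1,\Xi_-\}$ show that $\Xi\to0$ in probability, as required.

Now let $\eta>0$. By \eqref{eq:m1}, the tuple $\omega=(\alpha,\gamma,\alpha_0,\gamma_0)$ is tight for the weak topology on finite measures, and its total masses are uniformly integrable. It suffices to prove the lemma along subsequences on which $(\omega,S)$ converges in distribution, where $S$ takes values in $[0,\infty]$. We use the same letters for the limit, and set
\[
\tau(t)=\PP(S>t\mid\omega),\qquad t\ge0.
\]
We show that the following hold almost surely.
\begin{enumerate}
\item[(a)] $\tau(t)\gamma(dx)=\tau(t+x)\alpha(dx)$ for all rational $t\ge0$.
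\item[(b)] $\gamma((0,\infty))\le\tau(0)$.
\item[(c)] $\gamma_0(1)\le\eta$, with equality if $S<\infty$.
\item[(d)] $\gamma_0(\{0\})=0$.
\end{enumerate}
In \eqref{eq:balance}, let $\psi$ be Lipschitz, and let $\Theta$ be a Lipschitz function of finitely many integrals of bounded Lipschitz functions against the measures in $\omega$. Such $\Theta$ are stable, are continuous in $\omega$, and determine conditional expectations given $\omega$. For (a), take $\phi(y)=\min\{1,j(y-t)_+\}$, pass to the limit in $n$, and then let $j\to\infty$. For (b), take $\phi=\one_{[0,\infty)}$ and let $\psi$ vanish on $[0,\delta]$. The integral in \eqref{eq:balance} is then at most $\min\{1,S/\delta\}$, so $\gamma(\psi)\le\tau(0)$ in the limit. Part (c) holds because $\gamma_0(1)=X_H=\eta-S/\Psi_H$ for finite $n$.

For (d), choose $J\subset H$ with $\mu_J=\Psi_H$. A copy $B\subset G$ of $H$ with $x_B\le\delta$ contains a copy of $J$ that lies in at most $\delta D$ copies of $H$ in $G$. So there are at most $\delta DN_J(G)$ such $B$, and $\E\gamma_0([0,\delta))=O(\delta)$. This bound passes to the limit and gives (d).

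If $\tau(0)=0$, then $\gamma_0(1)=\eta>0$ by (c), while $\gamma_0(1)=0$ by (b) and (d). Hence $\tau(0)>0$ almost surely. By (a) with $t=0$, the density of $\gamma$ with respect to $\alpha$ is $\tau(x)/\tau(0)$. Substituting this into (a) and using the right continuity of $\tau$, we find that for $\alpha$-almost every $x$,
\[
\tau(t+x)=\tau(t)\,\frac{\tau(x)}{\tau(0)}\quad\text{for all }t\ge0,\qquad\text{and so}\qquad\frac{\tau(jx)}{\tau(0)}=\Big(\frac{\tau(x)}{\tau(0)}\Big)^j\quad\text{for all }j\in\mathbb N.
\]
Put $b^*=\limsup_{t\to\infty}-t^{-1}\log\tau(t)\in[0,\infty]$. Since $\tau$ is monotone, letting $j\to\infty$ shows that $\tau(x)/\tau(0)=e^{-b^*x}$ for every such $x$. Therefore
\[
\gamma=e^{-b^*x}\alpha\qquad\text{and}\qquad\gamma_0=e^{-b^*x}\alpha_0
\]
with the same $b^*$. As $\alpha_0$ is a probability measure, (c) excludes $b^*=0$. Thus $S<\infty$ almost surely and $\gamma_0(1)=\eta$. Now (d) excludes $b^*=\infty$.

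We conclude that $\int e^{-b^*x}d\alpha_0=\eta<1$. In particular $u\mapsto\int e^{-ux}d\alpha_0$ is strictly decreasing. For finite $n$, the number $b$ is the root of the same equation. In a Skorokhod representation of the convergence of $\omega$, we therefore have $b\to b^*\in(0,\infty)$ and $\gamma(1)-\int e^{-bx}d\alpha\to0$ almost surely. This proves both claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ensembles}]
We replace the maximizing $\sigma$ by a stable weight. Assume that $\Sigma=-\Sigma$, and choose $\theta$ with $1+\log|\Sigma|\ll\theta\ll s$. Write $\langle\sigma,M\rangle=\avg\sigma_AM_A$ and $M^u_A=\bar Y_A-e^{-ux_A}$. For fixed $u>0$, let $w^u(G)$ be the mean of $\sigma$ under the distribution on $\Sigma$ proportional to $\exp(\theta\langle\sigma,M^u\rangle)$. This distribution has entropy at most $\log|\Sigma|$, so
\[
\langle w^u,M^u\rangle\ge\max_\sigma\langle\sigma,M^u\rangle-\theta^{-1}\log|\Sigma|.
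\]
When $M^u$ moves in a direction $M'$, the derivative of $w^u_A$ is $\theta\operatorname{Cov}(\sigma_A,\langle\sigma,M'\rangle)$, which is at most $\theta\avg|M'|$ in absolute value. By \eqref{eq:m2} and \eqref{eq:m3}, $w^u$ is stable. Lemma \ref{lem:weight}, applied to the weights $(1+w^u)/2$ and $1$, gives $\langle w^u,M^b\rangle\to0$ in probability. Since $|e^{-ux}-e^{-bx}|\le|\log(u/b)|$, we have
\[
\max_\sigma\langle\sigma,M^b\rangle\le\langle w^u,M^b\rangle+2|\log(u/b)|+o(1).
\]
Let $u$ range over a fine finite grid. Because $\log b$ is tight, the left side tends to $0$ in probability. If $\eta=0$, the same argument works with $u=b=\infty$. Convergence of the expectation follows from \eqref{eq:m1}.
\end{proof}

\section{From tilts to tail bounds}\label{sec:tails}
The next lemma reduces each of our theorems to convergence in probability under tilts.

\begin{lemma}\label{lem:boost}
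Let $\Psi_F\to\infty$. Let $f(G,x)\ge0$ be $1$-Lipschitz in $x\in\mathbb R$, and suppose that it changes by $O(1/\Psi_F)$ when one edge is added to $G$. Suppose that $f(G,X_F(G))\to0$ in probability under every tilt $\nu\le e^{o(\Psi_F)}\PP_\LT$, along every subsequence. Then $f(G_\LT,X_F(G_\LT))\le\epsilon$ with error \eqref{eq:err}. If $f$ is nonincreasing in $x$, the second term of \eqref{eq:err} can be omitted.
\end{lemma}

\begin{proof}
Let $d_e=X_F(G)-X_F(G\setminus\{e\})$. For every law with $\E Y_A\le(2p)^{|A|}$ for all $A$, \eqref{eq:overlap} gives
\begin{equation}\label{eq:degrees}
\E\sum_ed_e^2\le C/\Psi_F,
\end{equation}
where $C$ depends only on $F$. Put $\kappa=48C/\epsilon$ and define
\[
\tilde X(G)=\min_T\big\{X_F(G\setminus T)+\kappa|T|/\Psi_F\big\},\qquad R=X_F-\tilde X\ge0,
\]
where $T$ ranges over all edge sets. The function $\tilde X$ is increasing and changes by at most $\kappa/\Psi_F$ per edge. The function $R$ is also increasing, because $X_F(G)-X_F(G\setminus T)$ is increasing for each $T$. Moreover
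\[
R\le\sum_e(d_e-\kappa/\Psi_F)_+\le\frac{\Psi_F}\kappa\sum_ed_e^2.
\]
So $R<\epsilon/16$ with probability at least $2/3$, both under $\PP_p$ and under any tilt. By Chebyshev's inequality, it follows that $\PP_p(\tilde X\ge1-\epsilon/8)\ge1/2$ for large $n$. Two applications of Harris' inequality now give
\begin{equation}\label{eq:R}
\PP_\LT(R\ge\epsilon/4)\le\PP_p(R\ge\epsilon/4)\le2\,\PP_p(X_F\ge1+\epsilon/8).
\end{equation}

Let $\tilde f(G)=f(G,\tilde X(G))$. We claim that $\PP_\LT(\tilde f\ge3\epsilon/4)\le e^{-c\Psi_F}$ for some $c>0$ and all large $n$. Otherwise this probability is at least $e^{-\delta\Psi_F}$ along a subsequence, where $\delta\to0$ and $\delta\Psi_F\to\infty$. Consider the tilt $\nu$ given by
\[
g=\exp\big(-\sqrt\delta\,\Psi_F\,(3\epsilon/4-\tilde f)_+\big).
\]
It satisfies $\nu\le e^{\delta\Psi_F}g\,\PP_\LT$, so $\nu(\tilde f\le\epsilon/2)\to0$. Hence $f(G,X_F)\ge\tilde f-R\ge\epsilon/4$ with $\nu$-probability at least $2/3-o(1)$. This contradicts the hypothesis and proves the claim.

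The lemma follows from the claim and \eqref{eq:R}, since $f(G,X_F)\le\tilde f+R$. If $f$ is nonincreasing in $x$, then $f(G,X_F)\le\tilde f$ and \eqref{eq:R} is not needed.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
We first treat all non-critical densities for $\eta>0$. We then handle $\eta=0$ by a separate argument.

\subsection{Non-critical densities}
Let $p$ be non-critical and $\eta\in(0,1)$, and put $s=|\cK|p^\ell\asymp\Psi_H$. We record three facts about leading subgraphs.
\begin{enumerate}
\item[(L1)] They are connected, since a disconnected $J\subset H$ has $\mu_J=\Omega(\Psi_H^2)$.
\item[(L2)] Two distinct leading subgraphs $K,K'$ of $H$ share at most one vertex, and if they share one then $s\gg n$. Indeed, $\mu_{K\cup K'}\gg s$. If they met, we would have $\mu_{K\cup K'}=O(s^2/\mu_{K\cap K'})=O(s)$. So $\mu_{K\cup K'}\asymp s^2/n^j$, where $j$ is the number of common vertices. Hence $n^j\ll s=O(n^2p)$.
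\item[(L3)] For $A$ of bounded size, $\sum p^{|K\setminus A|}=o(1)$, where the sum is over $K\in\cK$ that meet $A$ but are not contained in it. For $K\in\cK$, the family $\cA_K=\{B\setminus K:K\subset B\in\cH(H)\}$ is $s'$-spread for some $s'\to\infty$. Both statements follow from \eqref{eq:overlap}, as no leading graph properly contains another.
\end{enumerate}

We need one direction of the estimate for $\PP_p(\LT)$, which is a standard change of measure.

\begin{lemma}\label{lem:lower}
We have $-\log\PP_p(\LT)\le(\Phi_n+o(1))s$.
\end{lemma}

\begin{proof}
Fix $\delta>0$, let $y$ be $1-\delta$ times a minimizer for $\Phi_n$, and let $Q(G)\propto\PP_p(G)\prod_Ky_K^{Y_K}$. Inserting $A$ into $G$ multiplies $Q(G)$ by $(p/(1-p))^{|A|}$ and by $y_K$ for each new $K$. By (L3), with high probability all new $K$ lie inside $A$. So for $A$ of bounded size,
\[
Q(A\subset G)=(1+o(1))p^{|A|}\prod_{K\subset A}y_K.
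\]
Thus $\E_QX_H\le(1-\delta)\eta+o(1)$. The variance of $X_H$ tends to $0$, by (L1) for vertex-disjoint pairs of copies and by \eqref{eq:overlap} for pairs that meet. Hence $Q(\LT)\to1$.

By Harris' inequality, the normalizing constant of $Q$ is at least $\prod_K(1-p^\ell(1-y_K))$. It follows that $\KL(Q\|\PP_p)\le(\cI(y)+o(1))s$. Now use the inequality $-Q(\LT)\log\PP_p(\LT)\le\KL(Q\|\PP_p)+\log2$ and let $\delta\to0$.
\end{proof}

The near minimizer in Theorem \ref{thm:noncrit} can be read off from the graph. Define $z=z(G)$ by $z_K=\zeta^{Z_K(G)}$. Under any tilt, \eqref{eq:dom} shows that the terms of \eqref{eq:split} with $I\notin\cK$ have expectation $o(D)$. Since $b$ is tight, for $A$ of bounded size we get
\begin{equation}\label{eq:factor}
\E_\nu\Big|\zeta^{\Delta_A}-\prod_{K\subset A}z_K\Big|\to0.
\end{equation}

\begin{proposition}\label{prop:noncrit}
Under every tilt $\nu$, we have $t(H,z)\to\eta$ and $X_F-t(F,z)\to0$ in probability, provided $\Psi_F\to\infty$. If $\nu\le e^{o(\Psi_H)}\PP_\LT$, then also $\cI(z)\le\Phi_n+o(1)$ with high probability.
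\end{proposition}

\begin{proof}
The first statement follows from Proposition \ref{prop:ensembles} and \eqref{eq:factor}. For the second, fix $\delta>0$. We first find a deterministic set $\cN\subset[c_\delta,1]^\cK$, with $c_\delta>0$ and $\log|\cN|=o(s)$, such that with probability at least $1-\delta$,
\begin{equation}\label{eq:net}
\avg_K|\log z_K-\log y_K|\le\delta\quad\text{for some }y\in\cN.
\end{equation}
Apply Proposition \ref{prop:ensembles} to the family $\cA_K$. With \eqref{eq:overlap} and \eqref{eq:factor}, it gives, uniformly in $K$,
\begin{equation}\label{eq:EL}
\E_\nu\big|Z_K/D-c_K\,\partial z(K)\big|\to0,\qquad\text{where}\quad\partial z(K)=\avg_{A\in\cA_K}\prod_{K'\subset A}z_{K'}
\end{equation}
and $c_K=N_K(H)\Psi_H/\mu_K=O(1)$.

On each isomorphism type of leading graph, view $z$ as a function on $[n]^v$ that vanishes at tuples with a repeated entry. Let $\delta'>0$. The weak regularity lemma for arrays \cite{FK} gives a partition of $[n]$ into $O_{\delta'}(1)$ parts whose box averages $z'$ satisfy
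\[
\Big|\avg_{i\in[n]^v}(z-z')(i)\,f_1(i_1)\cdots f_v(i_v)\Big|\le\delta'\qquad\text{for all }f_1,\dots,f_v:[n]\to[-1,1].
\]
We claim that $\avg_K|\partial z(K)-\partial z'(K)|=O(\delta')+o(1)$. Replace the absolute values by signs $\sigma_K$, write the result as an average over embeddings of $H$, and change the factors $z_{K'}$ to $z'_{K'}$ one at a time. Fix the vertices outside $K'$. By (L2), each other factor, including $\sigma_K$, then depends on at most one vertex of $K'$. This proves the claim. If no two leading subgraphs of $H$ share a vertex, the other factors are constant, and the trivial partition suffices.

After rounding the values of $z'$, there are $O_{\delta'}(1)$ possible $z'$ in the latter case. Otherwise there are $e^{O_{\delta'}(n)}$, and $n\ll s$ by (L2). Let $\cN$ consist of the vectors $y_K=\exp(-uc_K\partial z'(K))$, with $u$ in a finite grid. Since $\log z_K=-bZ_K/D$ and $b$ is tight, \eqref{eq:EL} gives \eqref{eq:net} for a suitable grid and small $\delta'$.

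For $y\in\cN$, put $\Gamma_y=\sum_K\big(Y_K\log y_K+p^\ell(1-y_K)\big)$. Mark each $K$ independently with probability $1-y_K$. Then $\E_p\prod_Ky_K^{Y_K}$ is the probability that $G(n,p)$ contains no marked $K$. By Janson's inequality \cite{JLR} and (L3),
\[
\E_pe^{\Gamma_y}\le\exp\Big(\sum_{K\ne K',\ K\cap K'\ne\emptyset}p^{|K\cup K'|}\Big)=e^{o(s)}.
\]
Lemma \ref{lem:lower} gives $\nu\le e^{(\Phi_n+o(1))s}\PP_p$. By Markov's inequality and a union bound, with high $\nu$-probability $\Gamma_y\le(\Phi_n+\delta)s$ for all $y\in\cN$.

On the other hand, apply Proposition \ref{prop:ensembles} to the $s$-spread family $\cK$ and the bounded vectors $\log y$. With high probability, $\Gamma_y/s=\avg_K(z_K\log y_K+1-y_K)+o(1)$ for all $y\in\cN$. For the vector $y$ in \eqref{eq:net}, this average is at least $\cI(z)-2\delta$. So $\cI(z)\le\Phi_n+4\delta$ with probability at least $1-\delta-o(1)$.
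\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncrit}]
We apply Lemma \ref{lem:boost} to
\[
f(G,x)=\min_{y:\,t(H,y)\le\eta}\max\{\cI(y)-\Phi_n,\ |x-t(F,y)|\}.
\]
To check its hypothesis, we may pass to a subsequence on which $\Psi_F=O(\Psi_H)$ or $\Psi_F\gg\Psi_H$. In the first case use Proposition \ref{prop:noncrit}, and multiply $z$ by $1-o(1)$ to make it feasible. In the second case $F$ contains no leading graph. Then $t(F,\cdot)\equiv1$, and $X_F\to1$ by the first part of that proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\eta>0$]
If the theorem failed, counterexamples with $L\to\infty$ and $c\to0$ would form a sequence with $n^{-1/m_2(H)}\ll p\ll1$ and $\Psi_F\to\infty$. So it suffices to treat such sequences. We apply Lemma \ref{lem:boost} to
\begin{equation}\label{eq:f}
f(G,x)=\min_{W\in\cM(H,\eta)}\max\{\delta_\square(G/p,W),\ |t(F,W)-x|\}.
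\end{equation}
For the one-sided statement we use $(t(F,W)-x)_+$ in place of the absolute value. One edge changes $f$ by at most $1/m\le1/\Psi_F$.

Here the leading subgraphs are the edges, and $\Psi_H=m\ge\Psi_F$. Also $m\gg n$, because $m_2(H)\ge1$. Let $\nu\le e^{o(\Psi_F)}\PP_\LT$ be a tilt. The cut norm is a maximum over $4^n$ test vectors, so Proposition \ref{prop:ensembles} gives
\begin{equation}\label{eq:cutz}
\E_\nu\cut{G/p-z}\to0,\qquad\text{where }z_e=\zeta^{\Delta_e}.
\end{equation}
Averaging $1-\delta$ times a minimizer of \eqref{eq:var} over the squares of an $n\times n$ grid shows that $\Phi_n\le\Phi(H,\eta)+o(1)$. By Proposition \ref{prop:noncrit}, with high probability the graphon $z$ satisfies
\[
t(H,z)=\eta+o(1),\qquad\cI(z)\le\Phi(H,\eta)+o(1),\qquad t(F,z)=X_F+o(1).
\]
By compactness and lower semicontinuity, $z$ is within $o(1)$ of $\cM(H,\eta)$. With \eqref{eq:cutz} and the counting lemma, this gives $f(G,X_F)\to0$ in probability.
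\end{proof}

\subsection{Pure tilts}
The next two tools are used for $\eta=0$ and again in Section \ref{sec:critical}. Assume that $np\to\infty$. For a tilt $\nu$, let $V(e)=\min\{1,\E_\nu Y_e/p\}$, so that $\E_\nu Y_e=(1+o(1))pV(e)$. Call $\nu$ \emph{pure} if $\E_\nu\cut{G/p-V}\to0$.

\begin{lemma}\label{lem:pure}
If a sequence of events has probability at least $\epsilon$ under some tilt, then it has probability at least $\epsilon/2$ under some pure tilt.
\end{lemma}

\begin{proof}
We use the sparse weak regularity lemma (see \cite{CFZ}). It states that for every $\delta>0$ there is a $\delta'>0$ with the following property. If $0\le M\le M'$ and $\cut{M'-1}\le\delta'$, then $M$ is within $\delta$ in cut norm of a $[0,1]$-valued matrix that is constant on the blocks of a partition into at most $1/\delta'$ parts.

Apply this to $M=G/p$ and $M'=G'/p$, where $G\subset G'\sim G(n,p')$. Round the values and let $\delta\to0$ slowly. We obtain a set $\cN$ of $[0,1]$-valued matrices with $\log|\cN|=o(m)$ and $\E_\nu\min_{U\in\cN}\cut{G/p-U}\to0$.

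Choose $\theta$ with $1+\log|\cN|\ll\theta\ll m$. Given $G$, sample $U\in\cN$ with probability proportional to $\exp(-\theta\cut{G/p-U})$. Then $\E\cut{G/p-U}\to0$. One edge changes the logarithm of the sampling probability by $O(\theta/m)$, so the law of $G$ given any value of $U$ is a tilt. With probability at least $\epsilon/2$, the event has conditional probability at least $\epsilon/2$ given $U$. One such value of $U$ has $\E[\cut{G/p-U}\mid U]\to0$. By Jensen's inequality, the corresponding tilt is pure.
\end{proof}

The second tool is an entropy bound. Normalize a tilt by $g(\emptyset)=1$, so that $|\log g(G)|=o(|G|)$. By Jensen's inequality, $\KL(\nu\|\PP_\LT)\le\E_\nu\log g-\E_\LT\log g=o(m)$. Now order the pairs, and let each $u_e\ge0$ be a function of the pairs before $e$. The product $\prod_eu_e^{Y_e}e^{-p(u_e-1)}$ has mean at most $1$ under $\PP_p$. The variational formula for relative entropy therefore gives
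\begin{equation}\label{eq:entropy}
\sum_e\E_\nu\big[Y_e\log u_e-p(u_e-1)\big]\le\KL(\nu\|\PP_p)\le-\log\PP_p(\LT)+o(m).
\end{equation}

\subsection{The $H$-free case}
We use the following consequence of the entropy increment of Kozma and Samotij \cite[Lemma 18]{KS}, in the generality stated in \cite[Section 3]{Chin}.

\begin{lemma}\label{lem:pin}
Let $p\gg n^{-1/m_2(H)}$, and let $G$ be a random graph with $\E[Y_A\mid G\cap T]\le(2p)^{|A|}$ for all disjoint $A$ and $T$. Then there is a set $T$ of $o(n^2)$ pairs such that
\[
\sum_{B\in\cH(H):\,B\cap T=\emptyset}\E\Big|\E[Y_B\mid G\cap T]-\prod_{e\in B}\E[Y_e\mid G\cap T]\Big|=o(\mu_H).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\eta=0$]
We again apply Lemma \ref{lem:boost} to \eqref{eq:f}. By Lemma \ref{lem:pure} and compactness, it suffices to consider a pure tilt $\nu$ for which $V$ converges to a graphon $W$. We must show that $W\in\cM(H,0)$ and that $X_F\to t(F,W)$ in probability.

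Take $T$ from Lemma \ref{lem:pin} and put $V_T=\E[(G\setminus T)/p\mid G\cap T]$. Its entries are at most $2$. Purity and Jensen's inequality give $\E\cut{V_T-V}\to0$. Since $G$ is $H$-free, $\E\,t(H,V_T)\to0$. Hence $t(H,W)=0$.

Let $k=\chi(H)-1$. All $k$-partite graphs lie in $\LT$, so $-\log\PP_p(\LT)\le(1/k+o(1))m$. Taking $u_e=V(e)$ in \eqref{eq:entropy} gives $\cI(W)\le1/k$. By the Erd\H{o}s--Stone theorem, every graphon of $H$-density zero vanishes on a set of measure at least $1/k$. Since $h(0)=1$, it follows that $W\in\cM(H,0)$ and that $W$ takes only the values $0$ and $1$. Semicontinuity now gives $\avg V(1-V)\to0$. Thus $\avg|V-\one_\Pi|\to0$, where $\Pi=\{e:V(e)>1/2\}$.

Couple $G\subset G'\sim G(n,p')$. For every fixed graph $J$, \eqref{eq:insert} gives
\begin{equation}\label{eq:rho}
\E\big[X_J(G'\cap\Pi)-X_J(G\cap\Pi)\big]=\rho_J+o(1),\qquad\text{where}\quad\rho_J=\avg_{A\in\cH(J)}\one[A\subset\Pi]\,\nu(\Delta_A>0).
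\end{equation}
If $J\subset H$, then $\Psi_J=m$. Since $\E|(G'\cap\Pi)\setminus G|=o(m)$, Cauchy--Schwarz and \eqref{eq:degrees}, applied to $J$ and $G'$, show that the left side of \eqref{eq:rho} tends to $0$. So $\rho_J\to0$ for all $J\subset H$.

If $\Delta_A>0$, then $\Delta_I>0$ for some $I\subset A$ that is isomorphic to a subgraph of $H$. Hence $\rho_F\to0$ as well. By \eqref{eq:rho} and Chebyshev's inequality for $X_F(G'\cap\Pi)$, we get $X_F(G\cap\Pi)\to t(F,W)$ in probability. Finally, $\E Y_A\le(2p)^{|A|-1}\E Y_e$ for $e\in A$. So the copies of $F$ that use an edge outside $\Pi$ contribute $O(\avg V\one_{\Pi^c})=o(1)$ to $\E X_F$.
\end{proof}

Corollary \ref{cor:cut} is the one-sided statement of Theorem \ref{thm:main} for $F=K_2$.

\section{Critical densities}\label{sec:critical}

\subsection{Strictly 2-balanced graphs}
We use the rate found by Kwan and Pham.

\begin{theorem}[{\cite[Corollary 1.2]{KP}}]\label{thm:KP}
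If $H$ is strictly 2-balanced, $\eta\in[0,1)$ and $\mu_H/m\to\lambda\in(0,\infty)$, then
\[
-m^{-1}\log\PP_p(\LT)\to\min_W\big\{\cI(W)+\lambda\,t(H,W)h(\zeta_W)\big\}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
A strictly 2-balanced graph has minimum degree at least $2$, so $\mu_H\to\infty$ implies $np\to\infty$. Since $p=O(n^{-1/m_2(H)})$, strict balance gives
\begin{equation}\label{eq:strict}
\mu_J\gg\mu_H\qquad\text{for all }J\subset H\text{ with }2\le e(J)<r.
\end{equation}
Thus $\Psi_H=\min\{m,\mu_H\}$ and $D=O(1)$. With high probability, only single edges and copies of $H$ contribute to the sum in \eqref{eq:split}. Writing $z_e=\zeta^{\Delta_e}$, we get, under any tilt and for $A$ of bounded size,
\begin{equation}\label{eq:factor2}
\E_\nu\Big|\zeta^{\Delta_A}-\zeta^{N_H(A)}\prod_{e\in A}z_e\Big|\to0.
\end{equation}
The estimate \eqref{eq:cutz} holds as before.

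We apply Lemma \ref{lem:boost} to the analog of \eqref{eq:f}. By Lemma \ref{lem:pure}, it suffices to consider a pure tilt with $V\to W$. By \eqref{eq:cutz}, $\cut{z-V}\to0$ in probability. Proposition \ref{prop:ensembles} and \eqref{eq:factor2} then give $X_F-\zeta^{N_H(F)}t(F,W)\to0$. The case $F=H$ shows that $\zeta\to\zeta_W$ and $\zeta_Wt(H,W)=\eta$. It remains to prove that $W$ is a minimizer. If $\lambda=0$, then $\E\Delta_e=O(\mu_H/m)\to0$, so $W\equiv1$ and we are done.

Let $\lambda>0$, and put
\[
\lambda_e=p^{r-1}\sum_{B\in\cH(H):\,e\in B}\ \prod_{e'\in B\setminus\{e\}}V(e')=O(1).
\]
We show that $\Delta_e$ is asymptotically Poisson with mean $\lambda_e$ for all but $o(n^2)$ pairs $e$. Call two copies of $H$ through $e$ \emph{separate} if they share only the two vertices of $e$. By \eqref{eq:strict} and a first moment bound, with high probability the copies counted by $\Delta_e$ are pairwise separate. All moments of $\Delta_e$ are bounded, by repeated use of \eqref{eq:overlap}. Let $M_k(e)$ be the number of ordered $k$-tuples of pairwise separate copies counted by $\Delta_e$. By the method of moments, it suffices to prove that for every $k$,
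\begin{equation}\label{eq:moments}
\avg_e|\E M_k(e)-\lambda_e^k|\to0.
\end{equation}

Let $B_1,\dots,B_k$ be pairwise separate copies through $e$, and let $A=\bigcup_iB_i\setminus\{e\}$. Then $\mu_A\asymp n^2$, and each $A$ arises from $O(1)$ tuples $(e,B_1,\dots,B_k)$. Let $J\subset A$ have at least two edges, and let $J_1,\dots,J_j$ be its nonempty intersections with the $B_i$, largest first. Then
\[
\mu_J=\Omega\Big(\mu_{J_1}\prod_{i\ge2}\frac{\mu_{J_i\cup\{e\}}}m\Big)\gg m.
\]
Indeed, $\mu_{J_1}=\Omega(m)$ and each ratio is $\Omega(1)$. If $|J_1|\ge2$, then \eqref{eq:strict} applies to $J_1$, and otherwise it applies to $J_2\cup\{e\}$. Hence $A$ is $H$-free and $\Psi_A=m$.

Now take any deterministic signs $\sigma_e$, and apply Proposition \ref{prop:ensembles} and \eqref{eq:factor2} to each isomorphism type of $A$. This gives
\[
\sum_e\sigma_e\E M_k(e)=\E\sum_{(e,B_1,\dots,B_k)}\sigma_e\,p^{|A|}\prod_{e'\in A}z_{e'}+o(n^2)=\sum_e\sigma_e\lambda_e^k+o(n^2).
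\]
The second equality is the counting lemma for $A\cup\{e\}$, which lets us replace $z$ by $V$. This proves \eqref{eq:moments}.

Finally, order the pairs by independent uniform labels $\xi_e\in[0,1]$. Let $\Delta_e^-$ be the number of copies counted by $\Delta_e$ in which $e$ comes last. Apply \eqref{eq:entropy} with
\[
u_e=V(e)\,\zeta_W^{\Delta_e^-}\exp\big((1-\zeta_W)\lambda_e\xi_e^{r-1}\big),
\]
and average over the labels. For most $e$, given $\xi_e$, the variable $\Delta_e^-$ is asymptotically Poisson with mean $\lambda_e\xi_e^{r-1}$. Since $u_e$ is bounded, $\avg_e|\E u_e-V(e)|\to0$. We also have
\[
\sum_eY_e\Delta_e^-=N_H,\qquad\E N_H=(\eta+o(1))\mu_H,\qquad\sum_e\E\big[Y_e\lambda_e\xi_e^{r-1}\big]=(t(H,W)+o(1))\mu_H.
\]
So, up to $o(m)$, the left side of \eqref{eq:entropy} equals
\[
m\,\cI(V)+\mu_H\big(\eta\log\zeta_W+(1-\zeta_W)t(H,W)\big)=m\,\cI(V)+\mu_H\,t(H,W)h(\zeta_W).
\]
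(If $\eta=0$, then $N_H=0$ and the logarithmic term is absent.) By lower semicontinuity and Theorem \ref{thm:KP}, $W$ is a minimizer.
\end{proof}

\subsection{General graphs}
Let $\eta$ and $\beta$ be as in Theorem \ref{thm:all}. For $G\cap A=\emptyset$ we have
\begin{equation}\label{eq:gibbs}
\QQ_\beta(G\cup A)=\Big(\frac p{1-p}\Big)^{|A|}e^{-\beta\Delta_A(G)}\,\QQ_\beta(G).
\end{equation}
So \eqref{eq:dom} holds for $\QQ_\beta$. We first bound $\beta$. By \eqref{eq:gibbs},
\[
\E_\beta\sum_{B\in\cH(H)}Y_B(1+\beta\Delta_B)\le\E_\beta\sum_{B\in\cH(H)}Y_Be^{\beta\Delta_B}\le(1+o(1))\mu_H.
\]
Choose $J\subset H$ with $\mu_J=\Psi_H$, and assign to each $B\in\cH(H)$ a copy of $J$ inside it. Let $n_K$ be the number of $B\subset G$ assigned to the copy $K$. Then $\sum_BY_B\Delta_B\ge\sum_Kn_K^2$. By the Cauchy--Schwarz and Harris inequalities, the mean of this sum is at least $(\E_\beta N_H)^2/\E_\beta N_J\ge\eta^2\mu_HD$. Hence $\eta+\eta^2\beta D\le1+o(1)$, and for large $n$,
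\begin{equation}\label{eq:beta}
\beta D\le16^{-r}/4.
\end{equation}

The next lemma gives concentration under $\QQ_\beta$ and under measures close to it.

\begin{lemma}\label{lem:swap}
Let $\cA_1,\dots,\cA_k$ be a bounded number of $s$-spread families of sets of size at most $r$, where $s\to\infty$. Suppose that for all $G$ and $G'$,
\[
|\varphi(G)-\varphi(G')|\le C\sum_i\avg_{A\in\cA_i}|\bar Y_A(G)-\bar Y_A(G')|.
\]
If $\nu=\QQ_\beta$, or if $\nu$ is a tilt with $\nu\le e^{o(s)}\QQ_\beta$, then $\E_\nu|\varphi-\E_\beta\varphi|\to0$.
\end{lemma}

\begin{proof}
Given a graph $G$, mark each copy of $H$ that is not contained in $G$ independently with probability $1-e^{-\beta}$. For $G\sim\QQ_\beta$, the joint law of edges and marks is a product measure conditioned on $G$ containing no marked copy. Take independent marked samples $G_1\sim\nu$ and $G_2\sim\QQ_\beta$. Call a copy of $H$ \emph{active} if it lies in $G_1\cup G_2$ and is marked in at least one sample. The active copies form a hypergraph whose vertices are the edges of $G_1\cup G_2$. We call its components \emph{clusters}.

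To \emph{swap} a cluster, exchange between the two samples the states of its edges and the marks of its active copies. This preserves $G_1\cup G_2$, the clusters and the product weight. It also preserves the constraint, because a violating copy would be active and so would lie inside one cluster. Thus if $\nu=\QQ_\beta$, the law of the pair is unchanged when each cluster is swapped independently with probability $1/2$.

Swapping all clusters exchanges $G_1$ and $G_2$. Swapping one cluster $\cC$ changes each of $\varphi(G_1)$ and $\varphi(G_2)$ by at most
\[
\iota_\cC=C\sum_i\avg_{A\in\cA_i}\bar Y_A(G_1\cup G_2)\,\one[A\cap\cC\ne\emptyset].
\]
For $\nu=\QQ_\beta$ and fixed $\epsilon,\kappa>0$, McDiarmid's inequality therefore gives
\begin{equation}\label{eq:mcd}
\PP\Big(|\varphi(G_1)-\varphi(G_2)|>\epsilon,\ \sum_\cC\iota_\cC^2\le\kappa/s\Big)\le2e^{-\epsilon^2s/(2\kappa)}.
\end{equation}
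For general $\nu$ this probability grows by a factor $e^{o(s)}$ at most, so it still tends to $0$.

We now show that $\E\sum_\cC\iota_\cC^2=O(1/s)$ for either choice of $\nu$. Suppose that $A,A'\subset G_1\cup G_2$ meet a common cluster; they have at most $r$ common clusters. Take a shortest sequence $A=B_0,B_1,\dots,B_j,B_{j+1}=A'$ in which consecutive sets meet and $B_1,\dots,B_j$ are active. Then $B_1,\dots,B_j$ are distinct, and nonconsecutive sets are disjoint. A set $T$ lies in $G_1\cup G_2$ with probability at most $(4p)^{|T|}$. So a given such sequence occurs with probability at most
\[
(2\beta)^j\,4^{r(j+2)}\,p^{|A|}\prod_{i=1}^{j+1}p^{|B_i\setminus B_{i-1}|}.
\]
Divide by $p^{|A|+|A'|}$. Averaging over $A'$ gives a factor $O(1/s)$, as the families are spread. By \eqref{eq:overlap}, summing over $B_j,\dots,B_1$ in turn gives a factor of at most $4^rD$ each time. The total is $O(1/s)\sum_j(2\cdot16^r\beta D)^j$, which is $O(1/s)$ by \eqref{eq:beta}.

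By Markov's inequality and \eqref{eq:mcd} with $\kappa$ large, $\varphi(G_1)-\varphi(G_2)\to0$ in probability. This difference is bounded in $L^2$, as in \eqref{eq:m1}, so it tends to $0$ in $L^1$. Averaging over $G_2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We first show that
\begin{equation}\label{eq:density}
\PP_\LT\le e^{o(\Psi_H)}\QQ_\beta.
\end{equation}
Let $\mathcal Z(u)=\E_pe^{u(\eta\mu_H-N_H)}$. This convex function is minimized at $u=\beta$, and $\PP_\LT\le\mathcal Z(\beta)\QQ_\beta/\PP_p(\LT)$. For a small fixed $\delta>0$, define $\beta'$ by $\E_{\beta'}X_H=\eta-\delta$. Then \eqref{eq:beta} and Lemma \ref{lem:swap} apply to $\beta'$, so $\QQ_{\beta'}(\eta-2\delta\le X_H\le\eta)\ge1/2$ for large $n$. Therefore
\[
\PP_p(\LT)\ge\tfrac12\mathcal Z(\beta')e^{-2\delta\beta'\mu_H}\ge\tfrac12\mathcal Z(\beta)e^{-\delta\Psi_H}.
\]
As $\delta$ is arbitrary, \eqref{eq:density} follows.

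Let $\Lambda_F(u)=\avg_{A\in\cH(F)}e^{-ux_A}$. By \eqref{eq:gibbs}, $\E_\beta X_F=\E_\beta\Lambda_F(\beta D)+o(1)$. By Proposition \ref{prop:ensembles}, $X_F-\Lambda_F(b)\to0$ under every tilt. We apply Lemma \ref{lem:boost} to $f(G,x)=|x-\E_\beta X_F|$. It suffices to show that $\Lambda_F(b)-\E_\beta\Lambda_F(\beta D)\to0$ in probability under every tilt $\nu\le e^{o(\Psi_F)}\PP_\LT$.

If $\Psi_F\gg\Psi_H$, then $\E x_A=O(\Psi_H/\Psi_F)\to0$ under both measures, and both terms tend to $1$. So assume that $\Psi_F=O(\Psi_H)$. Then $\nu\le e^{o(\Psi_H)}\QQ_\beta$ by \eqref{eq:density}. Expand $\avg_{A\in\cH(F)}x_A=\sum_T\kappa_TY_T$. The coefficient $\kappa_T\ge0$ depends only on the isomorphism type of $T$, and vanishes unless $T$ embeds in $H$. By \eqref{eq:overlap}, $\sum_T\kappa_Tp^{|T|}=O(1)$, so $\kappa_T=O(1/\mu_T)$. Hence $\varphi=\Lambda_F(\beta D)$ satisfies the hypothesis of Lemma \ref{lem:swap} with the $\Psi_H$-spread families $\cH(J)$, $J\subset H$. We obtain, in probability,
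\[
\Lambda_F(\beta D)-\E_\beta\Lambda_F(\beta D)\to0,\qquad\text{and in the same way}\qquad\Lambda_H(\beta D)\to\eta=\Lambda_H(b).
\]

It remains to compare $b$ with $\beta D$. Suppose that $b$ and $\avg_{B\in\cH(H)}x_B$ are at most $C_0$, where $C_0\ge1$, and put $\delta=(1-\eta)/(4C_0)$. Since $\avg_B(1-e^{-bx_B})=1-\eta$, at least a fraction $(1-\eta)/2$ of the $x_B$ lie in $[\delta,1/\delta]$. So $-\Lambda_H'$ is bounded below on $[0,C_0]$ by a positive constant. By tightness, $b-\beta D\to0$ in probability. Since $\E x_A=O(1)$, it follows that $\Lambda_F(b)-\Lambda_F(\beta D)\to0$. This proves the first claim.

For the second claim, (L3) and Lemma \ref{lem:swap} give $\E_\beta|Z_K-\E_\beta Z_K|=o(D)$ for $K\in\cK$. By symmetry, $y=\exp(-\beta\E_\beta Z_K)$ does not depend on $K$. As in \eqref{eq:factor}, it follows that $\E_\beta X_F=y^{N_J(F)}+o(1)$. Taking $F=H$ shows that $y^{N_J(H)}\to\eta$.
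\end{proof}

\section{Discussion: couplings and the remaining windows}\label{sec:discussion}
Proposition \ref{prop:ensembles} shows that each copy of $H$ inside $F$ costs a factor $\zeta$. For $p\gg n^{-1/m_2(H)}$ and $\eta>0$ we have $\zeta\to1$, so no fixed $F$ detects this cost. A slowly growing $F$ can detect it if it has many more copies of $H$ than edges.

\begin{proof}[Proof of Proposition \ref{prop:sandwich}]
First let $p=Ln^{-1/2}$ with $L\ge1$ fixed. Let $F_k$ consist of $k$ triangles on a common edge, so that $H=F_2$. It has $2k+1$ edges and contains $\binom k2$ copies of $H$. Each subgraph $J$ of $F_k$ has $e(J)\le2v(J)-3$, so $\Psi_{F_k}\asymp\mu_{F_k}\asymp n^{3/2}$. In particular $D=O(1)$.

Since $\log b$ is tight, there is a $\zeta_0<1$ such that $\zeta\le\zeta_0$ with probability at least $1-1/L$ for large $n$. Choose $k$ so that $\zeta_0^{\binom k2}<L^{-2k-1}/4$. By Proposition \ref{prop:ensembles}, $X_{F_k}(G_\LT)<L^{-2k-1}/2$ with probability at least $1-1/L-o(1)$. With the same normalization, $X_{F_k}(G(n,p/L))\to L^{-2k-1}$ in probability. So for $n\ge n_0(L)$, every coupling has $\PP(G(n,p/L)\subset G_\LT)\le2/L$. Now let $L\to\infty$ sufficiently slowly.
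\end{proof}

Our description of the counts is incomplete in two cases. In both, $H$ is not strictly 2-balanced, and either $p=O(n^{-1/m_2(H)})$ or $H$ is a matching. The first case is $\eta=0$. The second is when $p$ lies in one of the finitely many critical windows and $0<\eta\le1-16^{-e(H)-1}$. There Proposition \ref{prop:ensembles} still gives $X_F=\avg_{A\in\cH(F)}\zeta^{\Delta_A}+o(1)$, but we have not identified the possible limits of the right side. We have made no attempt to optimize the constant in Theorem \ref{thm:all}. We also do not claim that the second term of \eqref{eq:err} is sharp, since the conditioning may make upper deviations less likely than in $G(n,p)$.

\end{document}
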